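# A short proof of the limit theorems for the coherence of ultra-high dimensional random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the coherence of an $n\times p$ matrix with i.i.d. entries. Shao and Zhou (2014) found the moment condition under which $\sqrt{n/\log p}\,L_n\to2$ in probability whenever $\log p=o(n^\beta)$. They also gave limiting distributions for $\log p=o(n^{1/2})$, including a version for $m$-dependent populations. We give short proofs over the same ranges and under the same moment conditions. A convexity inequality for maxima replaces the self-normalized moderate deviations and the randomized concentration inequality of the original proof, and the only quoted tool is the Berry–Esseen theorem. The proof also shows that the published centering must be corrected when the entries are skewed and $\log p$ is not $o(n^{1/3})$.

*Key words:* coherence, sample correlation matrix, extreme distribution, law of large numbers.

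## 1. Introduction

This paper revisits the work of Shao and Zhou (2014) on the largest sample correlation among exponentially many variables. Let $X_n=(x_{ki})$ be an $n\times p$ matrix with i.i.d. rows, where $p=p_n\to\infty$, and let $\bar x_i$ be the mean of its $i$th column. The Pearson correlations and the *coherence* of $X_n$ are

$$
\rho_{ij}=\frac{\sum_{k=1}^n(x_{ki}-\bar x_i)(x_{kj}-\bar x_j)}{\{\sum_{k=1}^n(x_{ki}-\bar x_i)^2\sum_{k=1}^n(x_{kj}-\bar x_j)^2\}^{1/2}},\qquad L_n=\max_{1\le i<j\le p}|\rho_{ij}|.
$$

We set $\rho_{ij}=0$ if the denominator vanishes.

For i.i.d. entries with enough moments and $p$ proportional to $n$, Jiang (2004) proved that

$$
\sqrt{n/\log p}\,L_n\to2\quad\text{in probability},\tag{1.1}
$$

$$
nL_n^2-4\log p+\log\log p\xrightarrow{d}Y,\tag{1.2}
$$

where $Y$ has distribution function

$$
F(y)=\exp\{-e^{-y/2}/\sqrt{8\pi}\},\qquad y\in\mathbb R.
$$

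Li and Rosalsky (2006) and Zhou (2007) weakened the moment assumptions, and Liu, Lin and Shao (2008) allowed polynomial growth of $p$. Cai and Jiang (2011) reached $\log p=o(n^{\alpha/(4+\alpha)})$ under $Ee^{t_0|x_{11}|^\alpha}<\infty$. Shao and Zhou (2014) raised the exponent to $\alpha/(4-\alpha)$ and showed that this is optimal for (1.1). They also identified a skewness term in (1.2) beyond $\log p=o(n^{1/3})$. Later work includes point process limits for $\log p=o(n^{1/3})$ by Heiny, Mikosch and Yslas (2021), and results for dependent Gaussian populations by Jiang and Pham (2023).

The hardest part of Shao and Zhou's paper is the range between $n^{1/3}$ and $n^{1/2}$. There, uniform bounds on the sample means and variances are too weak to justify replacing them by their population values. Shao and Zhou therefore estimate the tail of the nonlinear statistic $\rho_{12}$ itself. They use a multivariate change of measure, inequalities for self-normalized sums, and a randomized concentration inequality proved in a separate paper.

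Our purpose is to show that no such tail estimate is needed. For standardized entries, $\sqrt n\rho_{ij}$ differs from $U_{ij}=n^{-1/2}\sum_kx_{ki}x_{kj}$ by at most $\varepsilon_nw_{ij}$, where $\varepsilon_n\asymp(\log p)/\sqrt n$ and $w_{ij}$ measures the errors in the two sample means and variances. Convexity then gives

$$
\Bigl|\sqrt nL_n-\max|U_{ij}|\Bigr|\le\varepsilon_n\Bigl\{\max(|U_{ij}|+w_{ij})-\max|U_{ij}|\Bigr\}.\tag{1.3}
$$

Both maxima on the right are maxima of ordinary sums of i.i.d. variables. A union bound shows that their difference is no larger in order than the fluctuations of $\max|U_{ij}|$. Hence $\varepsilon_n\to0$ is all that is required.

The other ingredients are known. They are truncation followed by exponential tilting [Cramér (1938), Linnik (1961)], and Poisson approximation, which Jiang (2004) applied to this problem. From Shao and Zhou (2014) we take two ideas: bounding joint tails through sums and differences, and deriving necessity from two large entries in one row. All lemmas are proved here.

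Section 2 states the results and explains the correction to the published centering. Sections 3, 4 and 5 prove the three theorems in turn.

## 2. Main results

**Notation.** Limits are taken as $n\to\infty$, and $C$ denotes constants that do not depend on $n$. We write

$$
\ell=\log p,\qquad h=\sqrt{\ell/n},\qquad \beta_\alpha=\alpha/(4-\alpha).
$$

All entries have one fixed distribution, with mean $\mu$ and variance $0<\sigma^2<\infty$.

### 2.1. The i.i.d. case

Suppose first that all entries are independent. The following is Theorem 2.1 of Shao and Zhou (2014).

**Theorem 2.1.**

(i) *Let $0<\alpha\le2$. If $Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $t_0>0$, then (1.1) holds whenever $p\to\infty$ and $\log p=o(n^{\beta_\alpha})$.*

(ii) *Let $0<\beta\le1$ and $\alpha=4\beta/(1+\beta)$. If (1.1) holds for every sequence $p\to\infty$ with $\log p=o(n^\beta)$, then $Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $t_0>0$.*

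For the limiting distribution, put $\kappa=E(x_{11}-\mu)^3/\sigma^3$ and

$$
g_n=\frac{4\kappa^2\ell^{3/2}}{3\sqrt n},\qquad a_n=4\ell-\log\ell+2\log\cosh g_n.\tag{2.1}
$$

**Theorem 2.2.** *Let $0<\alpha\le4/3$ and $Ee^{t_0|x_{11}|^\alpha}<\infty$ for some $t_0>0$. If $p\to\infty$ and $\log p=o(n^{\beta_\alpha})$, then*

$$
nL_n^2-a_n\xrightarrow{d}Y.
$$

**Remark 2.1.** If $\alpha\le1$, then $g_n\to0$, and Theorem 2.2 is (1.2), as stated by Shao and Zhou. For $1<\alpha\le4/3$, their Theorem 2.2 has $2g_n$ in place of $2\log\cosh g_n$. If $g_n\to g\in[0,\infty]$, the theorem above gives

$$
nL_n^2-4\ell+\log\ell-2g_n\xrightarrow{d}Y+2\log\frac{1+e^{-2g}}2.
$$

Thus the published statement holds exactly when $g_n\to0$, that is, when $\kappa=0$ or $\log p=o(n^{1/3})$. For example, with Bernoulli$(1/3)$ entries and $p=\lceil e^{n^{2/5}}\rceil$, the limit is $Y-2\log2$.

The discrepancy arises in their formula (4.12), where the two-sided tail of $\rho_{12}$ is taken to be twice the upper tail. For standardized entries, the products $\pm x_{11}x_{12}$ have third moments $\pm\kappa^2$. The two tails therefore carry the different factors $e^{g_n}$ and $e^{-g_n}$; see Lemma 4.2.

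### 2.2. The $m$-dependent case

Now let the rows be i.i.d. and $m$-dependent, where $m=m_n\ge1$:

$$
(x_{1i})_{i\le s}\ \text{ and }\ (x_{1i})_{i\ge s+m}\ \text{ are independent for every }s.\tag{2.2}
$$

Any two subfamilies whose index sets are at distance at least $m$ are then independent. To see this, cut the union of the two sets at every gap of length at least $m$. The pieces are mutually independent, and each lies in one of the sets.

Let $r_{ij}$ be the correlation of $x_{1i}$ and $x_{1j}$, and define

$$
L_{n,m}=\max_{j-i\ge m}|\rho_{ij}|,\qquad \Gamma_{p,\delta}=\{i:|r_{ij}|>1-\delta\text{ for some }j\ne i\}.
$$

**Theorem 2.3.** *Assume (2.2) and the moment and growth conditions of Theorem 2.2. Suppose that, for some $\delta\in(0,1)$,*

$$
|\Gamma_{p,\delta}|=o(p),\qquad m=o(p^{\varepsilon_\delta}),\qquad\text{where }\ \varepsilon_\delta=\frac{2\delta-\delta^2}{4-2\delta+\delta^2}.
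$$

*Then $nL_{n,m}^2-a_n\xrightarrow{d}Y$.*

**Remark 2.2.** This is Theorem 2.3 of Shao and Zhou, with the centering corrected as above. Their null hypothesis is written in terms of pairs of coordinates, but their proof uses the joint independence (2.2).

Pairwise independence would not suffice. Let the coordinates be the $p=2^d-1$ nonempty products of $d$ independent random signs. They are pairwise independent, and the product of two of them is a third. So the sums $U_{ij}$ take at most $p$ values, and Hoeffding's inequality gives $\sqrt nL_n\le(\sqrt2+o_P(1))\sqrt\ell$ when $\ell=o(n)$.

## 3. Proof of Theorem 2.1

Correlations are unchanged when the entries are shifted and rescaled, so we take $\mu=0$ and $\sigma=1$.

### 3.1. Technical lemmas

In this subsection we assume the moment and growth conditions of Theorem 2.1(i); in particular, $h\to0$. To cover all three theorems, we assume only (2.2) within a row and set

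$$
I=\{(i,j):1\le i<j\le p,\ j-i\ge m\}.
$$

The i.i.d. case is $m=1$.

**Lemma 3.1.** *There are bounded functions $f_n$ such that, with probability tending to one, $(x_{ki})$ and $(f_n(x_{ki}))$ have the same sample correlations. Moreover, $\tilde x=f_n(x_{11})$ satisfies*

$$
E\tilde x=0,\qquad E\tilde x^2=1,\qquad E\tilde x^3=\kappa+O(n^{-1}),\qquad E(\tilde x-x_{11})^2\to0,
$$

*and, for every fixed $A>0$,*

$$
E(1+\tilde x^8)e^{Ah\tilde x^2}=O(1).\tag{3.1}
$$

*Proof.* Let $\tau=(n\ell)^{1/4}$. The condition $\ell=o(n^{\beta_\alpha})$ is equivalent to $\ell=o(\tau^\alpha)$, and clearly $\log n=o(\tau^\alpha)$. Hence

$$
P\Bigl(\max_{k,i}|x_{ki}|>\tau\Bigr)\le Cnp\,e^{-t_0\tau^\alpha}\to0.
$$

Write $x=x_{11}$ and $x'=x1_{\{|x|\le\tau\}}$, and let $\tilde x=(x'-Ex')/\sqrt{\operatorname{Var}x'}$. When no entry exceeds $\tau$ in modulus, this transformation is affine on the data and preserves all correlations.

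The first three moments of $x'$ and $x$ differ by $O(\tau^{-4})=O(n^{-1})$. This gives the assertions about moments, and also $|\tilde x|\le2(1+|x'|)$ for large $n$. Finally, since $h\tau^2=\ell$,

$$
h\,x'^2\le h\tau^{2-\alpha}|x|^\alpha=(\ell/\tau^\alpha)|x|^\alpha=o(1)|x|^\alpha,
$$

which gives (3.1). ∎

From now on, except in the proof of Theorem 2.1(ii), we replace $x_{ki}$ by $f_n(x_{ki})$ and keep the same notation. This preserves (2.2).

Call $\xi=\xi^{(n)}$ *admissible* if it has mean zero and is a polynomial of degree at most two in at most four entries of the first row, with coefficients bounded in $n$. Then $|\xi|\le C(1+\max x_{1i}^2)$, with the maximum taken over those entries. So (3.1) yields

$$
E(1+\xi^4)e^{Ah|\xi|}=O(1)\quad\text{for every fixed }A>0.\tag{3.2}
$$

Let $\xi_k$ be the same polynomial evaluated in row $k$, and put $Z(\xi)=n^{-1/2}\sum_{k=1}^n\xi_k$.

We shall use the Berry–Esseen theorem [Feller (1971), Section XVI.5]. It states that, for i.i.d. $\zeta_k$ with mean zero and variance one,

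$$
\sup_t\Bigl|P\Bigl(n^{-1/2}\sum_{k=1}^n\zeta_k\le t\Bigr)-\Phi(t)\Bigr|\le\frac{3E|\zeta_1|^3}{\sqrt n},
$$

where $\Phi$ is the standard normal distribution function.

**Lemma 3.2.** *Let $\xi$ be admissible, and let $z\sim c\sqrt\ell$ for a constant $c>0$.*

(i) *If $E\xi^2\le v+o(1)$ for a constant $v>0$, then $P(|Z(\xi)|>z)\le p^{-c^2/(2v)+o(1)}$.*

(ii) *If $E\xi^2=1$, then*

$$
P(Z(\xi)>z)=\frac1{z\sqrt{2\pi}}\exp\Bigl\{-\frac{z^2}2+\frac{z^3E\xi^3}{6\sqrt n}+O\Bigl(\frac{\ell^2}n\Bigr)+o(1)\Bigr\}.
$$

Since $\xi$ may vary arbitrarily with $n$, these estimates are uniform over families of polynomials with a common bound on their coefficients.

*Proof.* Let $\Lambda(\theta)=\log Ee^{\theta\xi}$, and consider $\theta=O(h)$. Under the tilted law $e^{\theta\xi-\Lambda(\theta)}\,dP$, the fourth moment of $\xi$ is bounded, by (3.2) and $\Lambda\ge0$. So is its fourth cumulant $\Lambda^{(4)}(\theta)$. Hence

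$$
\Lambda(\theta)=\tfrac12\theta^2E\xi^2+\tfrac16\theta^3E\xi^3+O(\theta^4),\qquad \Lambda'(\theta)=\theta E\xi^2+O(\theta^2),\qquad \Lambda''(\theta)=E\xi^2+O(|\theta|).
$$

For (i), apply Markov's inequality to $\exp(\theta\sum_k\xi_k)$ with $\theta=\pm z/(v\sqrt n)$. Each tail is at most $\exp\{-z^2/(2v)+o(\ell)\}$.

For (ii), put $a=z/\sqrt n$. For large $n$ there is $\theta\in(0,2a)$ with $\Lambda'(\theta)=a$, and $\theta=a+O(a^2)$. Since $\theta a-\theta^2/2=a^2/2-(\theta-a)^2/2$,

$$
\theta a-\Lambda(\theta)=\tfrac12a^2-\tfrac16a^3E\xi^3+O(a^4).\tag{3.3}
$$

Let $Q$ make the $\xi_k$ i.i.d. with the tilted law, and set

$$
G=\frac{\sum_k\xi_k-na}{\sqrt{n\Lambda''(\theta)}},\qquad s=\theta\sqrt{n\Lambda''(\theta)}\sim z.
$$

Then

$$
P(Z(\xi)>z)=e^{-n\{\theta a-\Lambda(\theta)\}}E_Q\bigl[e^{-sG}1_{\{G>0\}}\bigr].
$$

By the Berry–Esseen theorem under $Q$, the last expectation equals

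$$
\int_0^\infty se^{-st}Q(0<G\le t)\,dt=\int_0^\infty e^{-st}\,d\Phi(t)+O(n^{-1/2})\sim\frac1{z\sqrt{2\pi}},
$$

because $s\to\infty$ and $s=o(\sqrt n)$. Together with (3.3), this proves (ii). ∎

The next lemma is a simple form of the Poisson approximation of Arratia, Goldstein and Gordon (1989). We include the usual proof by successive conditioning, in the manner of Boppana and Spencer (1989).

**Lemma 3.3.** *Let $A_e$, $e\in J$, be finitely many events of equal probability $q$. Suppose that $e\in N_e\subset J$ and that $A_e$ is independent of $\sigma(A_f:f\notin N_e)$. Then*

$$
\Bigl|P\Bigl(\bigcap_eA_e^c\Bigr)-e^{-|J|q}\Bigr|\le\sum_e\Bigl\{|N_e|q^2+\sum_{f\in N_e\setminus\{e\}}P(A_eA_f)\Bigr\}.
$$

*Proof.* Order $J$, and let $B_e=\bigcap_{f<e}A_f^c$ and $B_e'=\bigcap_{f<e,\,f\notin N_e}A_f^c$. Both $P(A_eB_e)$ and $qP(B_e)$ lie below $P(A_eB_e')=qP(B_e')$. The gaps are at most $\sum_{f\in N_e\setminus\{e\}}P(A_eA_f)$ and $(|N_e|-1)q^2$, respectively.

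Since $|1-q-e^{-q}|\le q^2$, the quantity $|P(A_e^cB_e)-e^{-q}P(B_e)|$ is at most the $e$th summand on the right. Iterating over $e$ proves the lemma. ∎

Now define

$$
U_{ij}=Z(x_{1i}x_{1j}),\qquad S_i=Z(x_{1i}),\qquad T_i=Z(x_{1i}^2-1),
$$

$$
M_i=|S_i|+|T_i|,\qquad U_n=\max_{(i,j)\in I}|U_{ij}|.
$$

**Lemma 3.4.** *There is a constant $C$ such that, with probability tending to one, $\max_iM_i\le C\sqrt\ell$ and*

$$
|\sqrt n\rho_{ij}-U_{ij}|\le Ch(M_i+M_j)\quad\text{for all }(i,j)\in I.\tag{3.4}
$$

*Proof.* By Lemma 3.2(i) and a union bound, $U_n\le3\sqrt\ell$ and $\max_iM_i\le C\sqrt\ell$ with probability tending to one. We have the identity

$$
\sqrt n\rho_{ij}=\frac{U_{ij}-S_iS_j/\sqrt n}{s_is_j},\qquad s_i=\Bigl(1+\frac{T_i}{\sqrt n}-\frac{S_i^2}n\Bigr)^{1/2}.
$$

On the event above, for large $n$, $|s_i^2-1|\le M_i/\sqrt n\le Ch\to0$. It follows that $|(s_is_j)^{-1}-1|\le C(M_i+M_j)/\sqrt n$. Thus the left side of (3.4) is at most

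$$
C|U_{ij}|\frac{M_i+M_j}{\sqrt n}+\frac{2M_iM_j}{\sqrt n}\le Ch(M_i+M_j).\qquad∎
$$

### 3.2. Proof of Theorem 2.1

*Proof of (i).* We use the following proposition, which is proved in Section 3.3.

**Proposition 3.1.** *In the i.i.d. case, let $z\sim c\sqrt\ell$ with $c>\sqrt3$, and put $q=P(|U_{12}|>z)$. Then $q=p^{-c^2/2+o(1)}$ and*

$$
P(U_n\le z)=\exp\Bigl\{-\binom p2q\Bigr\}+o(1).
$$

The right side tends to $0$ for $\sqrt3<c<2$ and to $1$ for $c>2$. Therefore $U_n/\sqrt\ell\to2$ in probability. By Lemma 3.4, $\sqrt nL_n-U_n=O_P(h\sqrt\ell)=o_P(\sqrt\ell)$, and (1.1) follows. ∎

*Proof of (ii).* Here the entries are not truncated. Suppose that $Ee^{t|x_{11}|^\alpha}=\infty$ for all $t>0$. Then there is a sequence $u\to\infty$ along which $q_u=P(|x_{11}|>u)$ satisfies $\log(1/q_u)=o(u^\alpha)$. Take

$$
n=\lceil u^{4-\alpha}\rceil,\qquad p_n=\lceil n/q_u\rceil.
$$

Thin the sequence so that these values of $n$ are distinct, and put $p_n=n$ for all other $n$. Since $n^\beta\sim u^\alpha$, we have $\log p=o(n^\beta)$. Along the chosen subsequence,

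$$
u^2\le n,\qquad\sqrt n=o(u^2),\qquad n\ell=o(u^4).\tag{3.5}
$$

Because $pq_u\to\infty$, with probability tending to one at least two entries of the first row exceed $u$ in modulus. Let $a=x_{1i}$ and $b=x_{1j}$ be the first two. Given the first row, the remaining entries of columns $i$ and $j$ are i.i.d. with the original law. By Chebyshev's inequality and (3.5), the numerator of $\rho_{ij}$ is

$$
ab+O_P(\sqrt n)-\frac{\{a+O_P(\sqrt n)\}\{b+O_P(\sqrt n)\}}n=ab\{1+o_P(1)\}.
$$

By the law of large numbers, its denominator is at most $\{(a^2+2n)(b^2+2n)\}^{1/2}$ with probability tending to one. On that event,

$$
\sqrt{n/\ell}\,L_n\ge\{1+o_P(1)\}\sqrt{\frac n\ell}\,\frac{u^2}{u^2+2n}\ge\{1+o_P(1)\}\frac{u^2}{3\sqrt{n\ell}}\to\infty.
$$

This contradicts (1.1). ∎

### 3.3. Proof of Proposition 3.1

Since $\ell=o(n)$, Lemma 3.2(ii) applied to $\pm x_{11}x_{12}$ gives $q=p^{-c^2/2+o(1)}$.

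For $e=(i,j)\in I$, let $A_e=\{|U_{ij}|>z\}$. Let $f=(i',j')\in I$ be another pair, and put

$$
r(e,f)=E[x_{1i}x_{1j}x_{1i'}x_{1j'}].
$$

If $A_e$ and $A_f$ both occur, then one of $|U_{ij}\pm U_{i'j'}|$ exceeds $2z$. The variables $x_{1i}x_{1j}\pm x_{1i'}x_{1j'}$ are admissible, with variances $2\pm2r(e,f)$. By Lemma 3.2(i), for any constant $r_0\ge0$,

$$
|r(e,f)|\le r_0+o(1)\quad\Longrightarrow\quad P(A_eA_f)\le p^{-c^2/(1+r_0)+o(1)}.\tag{3.6}
$$

This implication also holds under (2.2).

In the i.i.d. case, $r(e,f)=0$ whenever $e\ne f$. Let $N_e$ consist of the at most $2p$ pairs that share an index with $e$. The error in Lemma 3.3 is then at most $p^{3-c^2+o(1)}\to0$. ∎

## 4. Proof of Theorem 2.2

We now have $\beta_\alpha\le1/2$, so $\ell=o(\sqrt n)$. Until the last paragraph of this section, we work in the general setting of Section 3.1. We begin with the deterministic inequality behind (1.3).

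**Lemma 4.1.** *Let $b_e,c_e$ and $w_e\ge0$ be real numbers indexed by a finite set. If $|c_e-b_e|\le\varepsilon w_e$ for all $e$, where $0\le\varepsilon\le1$, then*

$$
\bigl|\max_ec_e-\max_eb_e\bigr|\le\varepsilon\bigl\{\max_e(b_e+w_e)-\max_eb_e\bigr\}.
$$

*Proof.* Let $D$ be the expression in braces. For every $e$,

$$
c_e\le(1-\varepsilon)b_e+\varepsilon(b_e+w_e)\le\max_fb_f+\varepsilon D.
$$

If $e$ maximizes $b_e$, then $w_e\le D$, and so $c_e\ge\max_fb_f-\varepsilon D$. ∎

For fixed $y\in\mathbb R$ and large $n$, put $z_y=\sqrt{a_n+y}$.

**Lemma 4.2.** *Let $(i,j)\in I$. Let $\eta$ be either zero or one of the sixteen variables $\pm x_{1i}\pm(x_{1i}^2-1)\pm x_{1j}\pm(x_{1j}^2-1)$. For $\omega\in\{-1,1\}$, set $\xi=\omega x_{1i}x_{1j}+\eta/\sqrt\ell$. Then*

$$
p^2P(Z(\xi)>z_y)\sim\frac{e^{-y/2}}{\sqrt{8\pi}}\cdot\frac{e^{\omega g_n}}{\cosh g_n}\cdot e^{2E\eta^2}.\tag{4.1}
$$

*Proof.* The variables $x_{1i}$ and $x_{1j}$ are independent and centered, and each term of $\eta$ involves only one of them. Hence $E[x_{1i}x_{1j}\eta]=0$. All moments of $\eta$ that occur below are bounded by (3.1), so

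$$
\nu^2:=E\xi^2=1+E\eta^2/\ell,\qquad E(\xi/\nu)^3=\omega\kappa^2+O(\ell^{-1/2}).
$$

Since $0\le\log\cosh g_n\le g_n=o(\sqrt\ell)$, we have $a_n=4\ell+o(\sqrt\ell)$. The level $z=z_y/\nu$ therefore satisfies

$$
z^2=a_n+y-4E\eta^2+o(1),\qquad z=2\sqrt\ell+O(1).
$$

In particular,

$$
\frac{z^3E(\xi/\nu)^3}{6\sqrt n}=\omega g_n+O(\ell/\sqrt n)=\omega g_n+o(1).
$$

Apply Lemma 3.2(ii) to $\xi/\nu$ at level $z$. Using $\ell^2/n\to0$ and $e^{-a_n/2}=p^{-2}\sqrt\ell/\cosh g_n$, we obtain (4.1). ∎

Taking $\eta=0$ and adding the two values of $\omega$ gives

$$
\frac{p^2}2P(|U_{ij}|>z_y)\to\frac{e^{-y/2}}{\sqrt{8\pi}},\qquad(i,j)\in I.\tag{4.2}
$$

**Proposition 4.1.** *If $U_n^2-a_n\xrightarrow{d}Y$, then $nL_{n,m}^2-a_n\xrightarrow{d}Y$.*

*Proof.* Put

$$
w_{ij}=\frac{M_i+M_j}{\sqrt\ell},\qquad V_n=\max_{(i,j)\in I}(|U_{ij}|+w_{ij}).
$$

The quantity $|U_{ij}|+w_{ij}$ is the largest of the $32$ sums $Z(\xi)$ obtained by choosing all five signs in Lemma 4.2. In (4.1), the middle factor is at most $2$ and $E\eta^2$ is bounded. A union bound therefore gives

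$$
\limsup_{n\to\infty}P(V_n>z_y)\le Ce^{-y/2},
$$

with $C$ independent of $y$. By hypothesis, $P(U_n\le z_{-y})\to F(-y)$. Both bounds tend to zero as $y\to\infty$, and $z_y-z_{-y}\sim y/(2\sqrt\ell)$ for each fixed $y>0$. Hence

$$
0\le V_n-U_n=O_P(\ell^{-1/2}).
$$

By (3.4), with probability tending to one, Lemma 4.1 applies with $b_e=|U_{ij}|$, $c_e=\sqrt n|\rho_{ij}|$ and $\varepsilon=\varepsilon_n=C\ell/\sqrt n\to0$. On that event,

$$
|\sqrt nL_{n,m}-U_n|\le\varepsilon_n(V_n-U_n)=o_P(\ell^{-1/2}).
$$

Since $U_n=O_P(\sqrt\ell)$, it follows that $nL_{n,m}^2-U_n^2\to0$ in probability. ∎

In the i.i.d. case, Proposition 3.1 with $c=2$ and (4.2) give $P(U_n\le z_y)\to F(y)$ for every $y$. Proposition 4.1 with $m=1$ now proves Theorem 2.2. ∎

## 5. Proof of Theorem 2.3

By Proposition 4.1, it suffices to show that $P(U_n\le z_y)\to F(y)$ for each fixed $y$. Write $A_e=\{|U_{ij}|>z_y\}$ for $e=(i,j)\in I$. By (4.2), these events have a common probability $q=O(p^{-2})$. We shall use the inequalities

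$$
\varepsilon_\delta<\frac13,\qquad\varepsilon_\delta<\frac\delta{2-\delta}.\tag{5.1}
$$

They follow from $2\delta-\delta^2<1$ and $(2-\delta)^2<4-2\delta+\delta^2$, respectively.

*Step 1.* Let $J$ consist of the pairs in $I$ with neither index in $\Gamma_{p,\delta}$. Then $|I\setminus J|=o(p^2)$, so the union of the events $A_e$, $e\in I\setminus J$, has probability $o(1)$. Also $|J|\sim p^2/2$, so $e^{-|J|q}\to F(y)$ by (4.2).

By Lemma 3.1 and the Cauchy–Schwarz inequality, truncation changes the population correlations by $o(1)$, uniformly. Thus

$$
|E[x_{1i}x_{1i'}]|\le1-\delta+o(1)\qquad\text{for }i\notin\Gamma_{p,\delta},\ i'\ne i.\tag{5.2}
$$

*Step 2.* For $e\in J$, let $N_e$ consist of the pairs in $J$ having an index at distance less than $m$ from an index of $e$. The independence required in Lemma 3.3 follows from (2.2). Since $|N_e|\le4mp$, we have $\sum_e|N_e|q^2=O(m/p)\to0$.

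It remains to show that the sum of $P(A_eA_f)$ over $e=(i,j)\in J$ and $f=(i',j')\in N_e\setminus\{e\}$ tends to zero. Regard $i,j,i',j'$ as four labelled vertices, and join two of them when their values differ by less than $m$. Neither $ij$ nor $i'j'$ is an edge. There are three cases.

*Case 1: some vertex is isolated.* The corresponding entry is centered and independent of the other three, so $r(e,f)=0$. There are $O(mp^3)$ such terms. By (3.6) with $c=2$ and (5.1), their sum is at most $mp^{-1+o(1)}\to0$.

*Case 2: the graph is connected.* There are $O(m^3p)$ such terms, each at most $q$. By (5.1), their sum is $O(m^3/p)\to0$.

*Case 3: there are two components of size two.* Each component contains one vertex from $e$ and one from $f$. By (2.2), $r(e,f)$ is a product of two correlations. Since $e\ne f$, at least one of them involves distinct indices, so (5.2) gives $|r(e,f)|\le1-\delta+o(1)$. There are $O(m^2p^2)$ such terms. By (3.6) and (5.1), their sum is at most

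$$
m^2p^{2-4/(2-\delta)+o(1)}=\bigl(mp^{-\delta/(2-\delta)}\bigr)^2p^{o(1)}\to0.
$$

Lemma 3.3 and Step 1 now give $P(U_n\le z_y)\to F(y)$, which proves the theorem. ∎
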